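\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of almost everywhere convergence]{A short proof of almost everywhere convergence of Bochner--Riesz means for the twisted Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong, Lee, and Ryu found the critical index for almost everywhere convergence of the Bochner--Riesz means of the twisted Laplacian on $L^p(\C^d)$, $2\le p\le\infty$. We give a short proof of their theorem and of their weighted maximal estimate. Away from the support of a function, we bound its maximal Bochner--Riesz mean pointwise by a time average of its Schr\"odinger evolution. That average is estimated by Plancherel's theorem.
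\end{abstract}

\maketitle

\section{Introduction}

For the Laplacian on $\R^n$ and $2\le p<\infty$, the Bochner--Riesz means of order $\delta$ of an $L^p$ function converge almost everywhere (a.e.) once
\[
\delta>\delta(p,n):=\max\Big\{0,\ n\Big(\frac12-\frac1p\Big)-\frac12\Big\}.
\]
This is a theorem of Carbery--Rubio de Francia--Vega \cite{CRV88}, who deduced it from weighted $L^2$ estimates; see also \cite{CaS88,LS15}. Chen--Duong--He--Lee--Yan \cite{CDHLY21} discovered that half of this index is enough for the Hermite operator. Jeong--Lee--Ryu \cite{JLR24} then showed that the same happens for the twisted Laplacian
\[
\CL=-\sum_{j=1}^d\Big(\big(\partial_{x_j}-\tfrac i2y_j\big)^2+\big(\partial_{y_j}+\tfrac i2x_j\big)^2\Big),\qquad z=x+iy\in\C^d,\quad d\ge1.
\]
Analogues for Laguerre expansions appear in \cite{We25,WD25}. The purpose of this paper is to give a short proof of the results of \cite{JLR24} on $\CL$.

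\subsection*{Bochner--Riesz means associated with $\CL$}
The spectrum of $\CL$ consists of the eigenvalues $\mu_k=2k+d$, $k=0,1,2,\dots$. Let $\CP_k$ be the projection onto the eigenspace of $\mu_k$. For $\delta\ge0$ and $t>0$ put
\[
S_t^\delta f=\sum_{\mu_k\le t^2}\Big(1-\frac{\mu_k}{t^2}\Big)^\delta\CP_kf .
\]
The main theorem is the following.

\begin{thm}[\cite{JLR24}]\label{thm:conv}
Let $2\le p\le\infty$ and $\delta\ge0$. If $\delta>\delta(p,2d)/2$, then $S_t^\delta f\to f$ a.e.\ as $t\to\infty$ for every $f\in L^p(\C^d)$. If $\delta<\delta(p,2d)/2$, there is an $f\in L^p(\C^d)$ for which $S_t^\delta f$ diverges on a set of positive measure.
\end{thm}

\subsection*{Maximal estimate on a weighted $L^2$ space}
Let
\[
S_*^\delta f(z)=\sup_{t>0}|S_t^\delta f(z)|,\qquad \Psi_\alpha(z)=(1+|z|)^{-\alpha}.
\]
The positive half of Theorem \ref{thm:conv} comes from a weighted bound for $S_*^\delta$.

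\begin{thm}[\cite{JLR24}]\label{thm:max}
If $\alpha\ge0$ and $\delta>\max\{0,(\alpha-1)/4\}$, then
\[
\|S_*^\delta f\|_{L^2(\C^d,\Psi_\alpha)}\le C\|f\|_{L^2(\C^d,\Psi_\alpha)}.
\]
\end{thm}

We prove Theorem \ref{thm:conv} in the more general form below, which allows growth at infinity. Theorem \ref{thm:conv} is the case $\beta=0$.

\begin{coro}[\cite{JLR24}]\label{cor:growth}
For $\beta\ge0$ let $\gamma=\max\{0,\beta+2d(\frac12-\frac1p)-\frac12\}$. If $2\le p\le\infty$ and $\delta>\gamma/2$, then $S_t^\delta f\to f$ a.e.\ whenever $\Psi_\beta f\in L^p(\C^d)$. If $1\le p\le\infty$ and $0\le\delta<\gamma/2$, then this fails for some $f$ with $\Psi_\beta f\in L^p(\C^d)$.
\end{coro}

\subsubsection*{Our approach}
The proof in \cite{JLR24} passes from $S_*^\delta$ to a square function, decomposes the multiplier, and treats three frequency ranges separately. Its tools are a trace lemma, derived from uniform bounds for Laguerre functions, and oscillatory integral estimates for the kernels of the pieces.

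We use none of these steps. The new ingredient is Lemma \ref{lem:point}, which says that for $z$ outside the support of a test function $f$,
\begin{equation}\label{key}
S_*^\delta f(z)\le C\dist(z,\supp f)^{-2\delta}\int_{-\pi}^{\pi}|e^{i\theta\CL/2}f(z)|\,|\theta|^{\delta-1}\,d\theta .
\end{equation}
It holds because the integral means of a holomorphic function increase with the radius. The exponent $2\delta$, where $\delta$ would appear for the Euclidean Laplacian, is what halves the critical index. The remaining decay comes from the right side of \eqref{key}, by a change of variables and Plancherel's theorem. Only the spatial variable is decomposed.

The other ideas are known. Weighted $L^2$ spaces are used as in \cite{CRV88}. The Laplace integral for Riesz means is classical \cite{HR15}, and holomorphy in complex time is a familiar source of off-diagonal bounds \cite{CS08}. The unweighted estimate uses Cowling's Mellin transform argument \cite{Co83}. Lemma \ref{lem:smooth} is a form of Kato's local smoothing estimate. Its proof combines the lens transform (compare \cite{ST10}) with the Plancherel argument of Kenig--Ponce--Vega \cite{KPV93}. For divergence we apply the uniform boundedness principle to radial functions, following the scheme used for Laguerre expansions by Meaney \cite{Me03}. The lower bound for Laguerre functions that this requires is classical, and we derive it from their differential equation.

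\subsection*{Organization}
Section \ref{sec:pre} lists the standard formulas that we use. In Section \ref{sec:max} we reduce Theorem \ref{thm:max} and the convergence statements to an off-diagonal estimate, which is proved in Section \ref{sec:off}. Section \ref{sec:sharp} proves the divergence statements.

\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d,\delta,\alpha,\beta,p$, and $A\sim B$ if $A\lesssim B\lesssim A$. We identify $\C^d$ with $\R^{2d}$, so that $\inp zw$ is the real inner product. Also, $\mathbb B(M)=\{z\in\C^d:|z|\le M\}$.

\section{Preliminaries}\label{sec:pre}

\subsection{The spectral projections}
Let
\[
\varphi_k(z)=L_k^{d-1}\big(|z|^2/2\big)e^{-|z|^2/4},\qquad L_k^{d-1}(x)=\sum_{j=0}^k\binom{k+d-1}{k-j}\frac{(-x)^j}{j!}.
\]
We take the following facts from \cite[Chapters 1 and 2]{Th93}. The functions $\varphi_k$ form an orthogonal basis of the radial functions in $L^2(\C^d)$, and
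\begin{equation}\label{norm}
\CL\varphi_k=\mu_k\varphi_k,\qquad (2\pi)^{-d}\|\varphi_k\|_2^2=\varphi_k(0)=\binom{k+d-1}{k}\sim\mu_k^{d-1}.
\end{equation}
The projections are given by
\begin{equation}\label{proj}
\CP_kf(z)=(2\pi)^{-d}\int\varphi_k(z-w)e^{\frac i2\inp{iz}{w}}f(w)\,dw .
\end{equation}
For $|\zeta|<1$ we have, locally uniformly in $z$,
\begin{equation}\label{gen}
\sum_{k\ge0}\zeta^k\varphi_k(z)=(1-\zeta)^{-d}e^{-\omega|z|^2/4},\qquad\text{where}\quad\omega=\omega(\zeta)=\frac{1+\zeta}{1-\zeta}.
\end{equation}

Since $\varphi_k$ is a Schwartz function, \eqref{proj} defines $\CP_kf$ and $S_t^\delta f$ at every point whenever $\Psi_\beta f\in L^p$ for some $\beta$ and some $p\ge1$. If $f_n\to f$ in $L^2$, then $S_*^\delta f\le\liminf S_*^\delta f_n$ everywhere. By Fatou's lemma, it is therefore enough to prove $L^2$ bounds for $S_*^\delta$ on a dense class.

\subsection{The generating function}
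Let $f\in C_c^\infty(\C^d)$. By \eqref{norm} and \eqref{proj}, for every $N$,
\[
\|\CP_kf\|_\infty=\mu_k^{-N}\|\CP_k\CL^Nf\|_\infty\lesssim\mu_k^{(d-1)/2-N}\|\CL^Nf\|_2 .
\]
Hence $\sum_k\|\CP_kf\|_\infty<\infty$, and $S_t^\delta f\to f$ uniformly. For each $z$, the function
\[
U_\zeta f(z)=\sum_{k\ge0}\zeta^k\CP_kf(z)
\]
is holomorphic in $|\zeta|<1$ and continuous in $|\zeta|\le1$. From \eqref{proj}, \eqref{gen} and continuity,
\begin{equation}\label{mehler}
U_\zeta f(z)=\frac1{(2\pi)^{d}(1-\zeta)^{d}}\int e^{-\omega|z-w|^2/4}e^{\frac i2\inp{iz}w}f(w)\,dw,\qquad|\zeta|\le1,\ \zeta\ne1 .
\end{equation}
Note that $U_{e^{-2s}}=e^{-s(\CL-d)}$ and $U_{e^{i\theta}}=e^{i\theta(\CL-d)/2}$.

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

\subsection{Reduction to two estimates}
We need one unweighted estimate and one off-diagonal estimate.

\begin{prop}\label{prop:L2}
If $\delta>0$, then $\|S_*^\delta f\|_2\lesssim\|f\|_2$.
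\end{prop}

\begin{prop}\label{prop:off}
Let $\delta>0$ and $R\ge2M>0$. If $f\in L^2(\C^d)$ vanishes on $\mathbb B(R)$, then
\[
\int_{\mathbb B(M)}|S_*^\delta f(z)|^2\,dz\lesssim MR^{-1-4\delta}\|f\|_2^2 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:max}]
The case $\alpha=0$ is Proposition \ref{prop:L2}, so let $0<\alpha<1+4\delta$. Put $\mathbb A_0=\mathbb B(1)$ and $\mathbb A_j=\mathbb B(2^j)\setminus\mathbb B(2^{j-1})$ for $j\ge1$. Then $S_*^\delta f\le\sum_jS_*^\delta(\chi_{\mathbb A_j}f)$. On $\mathbb A_l$, apply Proposition \ref{prop:L2} to the terms with $j\le l+1$. Apply Proposition \ref{prop:off}, with $M=2^l$ and $R=2^{j-1}$, to the others. This gives
\begin{equation}\label{annuli}
\|S_*^\delta f\|_{L^2(\mathbb A_l)}\lesssim\sum_{j\ge0}\min\big\{1,2^{-(j-l)(\frac12+2\delta)}\big\}\|f\|_{L^2(\mathbb A_j)} .
\end{equation}
Equivalently,
\[
2^{-\alpha l/2}\|S_*^\delta f\|_{L^2(\mathbb A_l)}\lesssim\sum_{j\ge0}c_{j-l}\,2^{-\alpha j/2}\|f\|_{L^2(\mathbb A_j)},
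\]
where $c_m=2^{\alpha m/2}\min\{1,2^{-m(\frac12+2\delta)}\}$. Since $0<\alpha<1+4\delta$, the sequence $(c_m)_{m\in\Z}$ is summable. Young's inequality on $\ell^2(\Z)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of convergence in Theorem \ref{thm:conv} and Corollary \ref{cor:growth}]
If $\delta>\gamma/2$, then $\delta>0$ and we can choose $\alpha$ with
\[
2\beta+2d(1-2/p)<\alpha<1+4\delta .
\]
By H\"older's inequality, $\Psi_\beta f\in L^p$ implies $f\in L^2(\C^d,\Psi_\alpha)$. For any $g\in C_c^\infty$,
\[
\limsup_{t\to\infty}|S_t^\delta f-f|\le S_*^\delta(f-g)+|f-g| .
\]
By Theorem \ref{thm:max} and density, the right side can be made arbitrarily small in $L^2(\C^d,\Psi_\alpha)$. So the left side vanishes a.e.
\end{proof}

\subsection{Proof of Proposition \ref{prop:L2}}
Let $f\in C_c^\infty$ and $m(x)=(1-x)_+^\delta-e^{-x}$. The function $u\mapsto m(e^u)$ is continuous and integrable on $\R$. By Euler's beta and gamma integrals, its Fourier transform at $y\neq0$ is
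\[
a(y)=\int_0^\infty m(x)x^{-iy}\,\frac{dx}x=\Gamma(-iy)\Big(\frac{\Gamma(\delta+1)}{\Gamma(\delta+1-iy)}-1\Big).
\]
(First replace $-iy$ by $\varepsilon-iy$, then let $\varepsilon\to0^+$.) The function $a$ is bounded, and it is $O(|y|^{-1-\delta})$ by Stirling's formula. Thus $a\in L^1(\R)$ and $m(x)=\frac1{2\pi}\int a(y)x^{iy}\,dy$ for $x>0$. Substituting $x=\mu_k/t^2$ and summing against $\CP_kf$, we obtain
\[
S_*^\delta f\le\sup_{s>0}|e^{-s\CL}f|+\int_\R|a(y)|\,|\CL^{iy}f|\,dy .
\]
The last term has $L^2$ norm at most $\|a\|_1\|f\|_2$, because $\CL^{iy}$ is unitary. By \eqref{mehler}, the kernel of $e^{-s\CL}$ has modulus
\[
(4\pi\sinh s)^{-d}e^{-(\coth s)|z-w|^2/4}\le(4\pi s)^{-d}e^{-|z-w|^2/(4s)} .
\]
So the first term is dominated by the Hardy--Littlewood maximal function of $f$, which is bounded on $L^2$.\qed

\section{The off-diagonal estimate: Proof of Proposition \ref{prop:off}}\label{sec:off}

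Fix $\delta>0$, and let $\nu$ be the finite measure on $[-\pi,\pi]$ given by
\[
d\nu(\theta)=|1-e^{i\theta}|^{\delta-1}\,d\theta .
\]
The proposition follows from two lemmas, the first of which is \eqref{key}.

\begin{lemma}\label{lem:point}
If $f\in C_c^\infty(\C^d)$ and $\rho=\dist(z,\supp f)>0$, then
\[
S_*^\delta f(z)\lesssim\rho^{-2\delta}\int|U_{e^{i\theta}}f(z)|\,d\nu(\theta).
\]
\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $M,R>0$. If $f\in C_c^\infty(\C^d)$ vanishes on $\mathbb B(R)$, then
\[
\int\!\!\int_{\mathbb B(M)}|U_{e^{i\theta}}f(z)|^2\,dz\,d\nu(\theta)\lesssim MR^{-1}\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:off}]
By density we may assume that $f\in C_c^\infty(\{|w|>R\})$. For $z\in\mathbb B(M)$ we have $\dist(z,\supp f)\ge R/2$. Lemma \ref{lem:point} and the Cauchy--Schwarz inequality give
\[
|S_*^\delta f(z)|^2\lesssim R^{-4\delta}\int|U_{e^{i\theta}}f(z)|^2\,d\nu(\theta).
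\]
Integrate over $\mathbb B(M)$ and use Lemma \ref{lem:smooth}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:point}}
Write $h(\zeta)=U_\zeta f(z)$. We may assume $t^2>d$, since otherwise $S_t^\delta f=0$. Put $s=2/t^2$ and $\lambda=(t^2-d)/2$. Then
\[
1-\mu_k/t^2=s(\lambda-k),\qquad 0<s<2,\qquad 0<s\lambda<1 .
\]
Fourier inversion for the function $e^{-sx}x_+^\delta$ gives the absolutely convergent integral
\[
x_+^\delta=\frac{\Gamma(\delta+1)}{2\pi}\int_\R\frac{e^{(s-i\theta)x}}{(s-i\theta)^{1+\delta}}\,d\theta,\qquad x\in\R .
\]
Take $x=\lambda-k$, multiply by $s^\delta\CP_kf(z)$, and sum over $k$. With $\zeta=e^{-s+i\theta}$ we get
\begin{equation}\label{laplace}
|S_t^\delta f(z)|\lesssim\int_\R\frac{s^\delta|h(\zeta)|}{|s-i\theta|^{1+\delta}}\,d\theta\lesssim\int_{-\pi}^\pi\frac{s^\delta|h(\zeta)|}{|1-\zeta|^{1+\delta}}\,d\theta .
\end{equation}
The second step uses the periodicity of $\zeta$ in $\theta$. Indeed, $|1-\zeta|\le\min\{2,|s-i\theta|\}$, and $\sum_{n\ne0}|s-i(\theta+2\pi n)|^{-1-\delta}\lesssim1$ for $|\theta|\le\pi$.

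Next we remove the factor $s^\delta$. We have $\re\omega=(1-|\zeta|^2)/|1-\zeta|^2$ and $1-|\zeta|^2=1-e^{-2s}\gtrsim s$. Since $x^\delta\lesssim e^x$ for $x\ge0$,
\[
\frac{s^\delta}{|1-\zeta|^{1+\delta}}\lesssim(\re\omega)^\delta|1-\zeta|^{\delta-1}\lesssim\rho^{-2\delta}\,\big|e^{\rho^2\omega/4}(1-\zeta)^{\delta-1}\big| .
\]
Therefore \eqref{laplace} implies
\begin{equation}\label{means}
|S_t^\delta f(z)|\lesssim\rho^{-2\delta}\int_{-\pi}^\pi|H(e^{-s+i\theta})|\,d\theta,\qquad H(\zeta):=(1-\zeta)^{\delta-1}e^{\rho^2\omega(\zeta)/4}h(\zeta).
\end{equation}

The function $H$ does not depend on $t$. It is holomorphic in the open unit disc and continuous on the closed disc, except possibly at $\zeta=1$. The support condition gives continuity there too. To see this, use polar coordinates about $z$ in \eqref{mehler} and substitute $u=(|w-z|^2-\rho^2)/4$. The result is
\[
H(\zeta)=(1-\zeta)^{\delta-1-d}\int_0^\infty e^{-\omega u}F(u)\,du,
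\]
where $F\in C_c^\infty(\R)$ vanishes for $u\le0$. Integration by parts shows that the integral is $O(|\omega|^{-N})$ on $\re\omega\ge0$, for every $N$. As $|\omega|\sim|1-\zeta|^{-1}$ near $\zeta=1$, it follows that $H(\zeta)\to0$ as $\zeta\to1$.

Thus $|H|$ is subharmonic in the disc and continuous up to the boundary, so the integral in \eqref{means} is at most $\int_{-\pi}^\pi|H(e^{i\theta})|\,d\theta$. On the unit circle $\re\omega=0$, so this last integral equals $\int|h(e^{i\theta})|\,d\nu(\theta)$.\qed

\subsection{Proof of Lemma \ref{lem:smooth}}
For $\zeta=e^{i\theta}\neq1$ put $b=\cot(\theta/2)$. Then
\[
\omega=ib,\qquad|1-\zeta|=2|b+i|^{-1},\qquad d\nu=2^\delta|b+i|^{-1-\delta}\,db .
\]
Define
\[
Vf(b,\xi)=\int e^{i\inp\xi w-ib|w|^2/4}f(w)\,dw .
\]
Expanding $|z-w|^2$ in \eqref{mehler}, we find
\[
|U_{e^{i\theta}}f(z)|=(2\pi)^{-d}\Big|\frac{b+i}2\Big|^d\,\Big|Vf\Big(b,\frac{b+i}2z\Big)\Big| .
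\]
The substitution $\xi=(b+i)z/2$ has Jacobian $|(b+i)/2|^{2d}$. For $|z|\le M$ we have $1+|\xi|/M\le2|b+i|$. Hence
\begin{equation}\label{free}
\int\!\!\int_{\mathbb B(M)}|U_{e^{i\theta}}f|^2\,dz\,d\nu\lesssim\int_{\R^{2d}}\int_\R|Vf(b,\xi)|^2\Big(1+\frac{|\xi|}M\Big)^{-1-\delta}db\,d\xi .
\end{equation}

Let $w_1,\dots,w_{2d}$ be the real coordinates of $w$. If $|w|\ge R$, one of the $4d$ numbers $\pm w_j$ is at least $R/\sqrt{2d}$. Split $f$ accordingly into $4d$ pieces with characteristic functions. By symmetry, it suffices to bound the right side of \eqref{free} for a bounded, compactly supported $f$ that vanishes unless $w_1\ge R/\sqrt{2d}$.

Write $w=(w_1,w')$ and $\xi=(\xi_1,\xi')$. On $\{w_1>0\}$ the map $w\mapsto(u,w')$, where $u=|w|^2/4$, is injective and has Jacobian $w_1/2$. So
\[
Vf(b,\xi)=\iint e^{-ibu+i\inp{\xi'}{w'}}\,e^{i\xi_1w_1}\frac{2f(w)}{w_1}\,du\,dw' .
\]
For each fixed $\xi_1$, Plancherel's theorem in the variables $(b,\xi')$ gives
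\[
\iint|Vf(b,\xi_1,\xi')|^2\,db\,d\xi'=(2\pi)^{2d}\int\frac{2|f(w)|^2}{w_1}\,dw\lesssim R^{-1}\|f\|_2^2 .
\]
Since $|\xi|\ge|\xi_1|$ and $\int_\R(1+|\xi_1|/M)^{-1-\delta}\,d\xi_1=2M/\delta$, the lemma follows.\qed

\section{Sharpness of the summability index}\label{sec:sharp}

For fixed $z$, the means $S_t^\delta f(z)$ are bounded on bounded ranges of $t$. The divergence statements of Theorem \ref{thm:conv} and Corollary \ref{cor:growth} therefore follow from the next proposition.

\begin{prop}\label{prop:div}
Let $1\le p\le\infty$, $\beta\ge0$ and $0\le\delta<\gamma/2$. There is a radial function $f$ with $\Psi_\beta f\in L^p(\C^d)$ such that $S_*^\delta f=\infty$ on a set of positive measure.
\end{prop}

We use two lemmas. The first is a form of the classical limitation theorem for Riesz means, which is also used in \cite[Section 5]{JLR24}.

\begin{lemma}\label{lem:limit}
For $\delta\ge0$ we have $|\CP_kf(z)|\lesssim\mu_k^\delta\,S_*^\delta f(z)$.
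\end{lemma}

\begin{lemma}\label{lem:lag}
There is a $c>0$ such that, for all large $k$ and all $1\le\rho\le\mu_k^{1/2}/2$, the set
\[
E_k(\rho)=\big\{z:\rho\le|z|\le2\rho,\ |\varphi_k(z)|\ge c\,\mu_k^{(2d-3)/4}\rho^{\frac12-d}\big\}
\]
has measure at least $c\rho^{2d}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:div}]
Let $X$ be the Banach space of radial functions with norm $\|\Psi_\beta f\|_p$. For $f\in X$,
\[
\CP_kf=a_k(f)\varphi_k,\qquad a_k(f)=\|\varphi_k\|_2^{-2}\int f\varphi_k\,dw .
\]
For radial $f\in L^2$ this holds because the $\varphi_k$ are an orthogonal basis of eigenfunctions. It extends to $X$ by truncation and dominated convergence in \eqref{proj}.

Consider the bounded functionals $\ell_k=\mu_k^{(2d-3)/4-\delta}a_k$ on $X$. Test $\ell_k$ on $g=\chi_E\sgn\varphi_k$, where $E=E_k(\mu_k^{1/2}/2)$. We have $\|g\|_X\lesssim\mu_k^{d/p-\beta/2}$, and $\int g\varphi_k\gtrsim\mu_k^{d-1/2}$ by Lemma \ref{lem:lag}. With \eqref{norm}, this gives
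\[
\|\ell_k\|\gtrsim\mu_k^{\frac\beta2+\frac d2-\frac dp-\frac14-\delta}=\mu_k^{\gamma/2-\delta}\to\infty .
\]
By the uniform boundedness principle, there are $f\in X$ and $k_j\to\infty$ such that $|\ell_{k_j}(f)|\to\infty$. Lemma \ref{lem:limit} shows that
\[
S_*^\delta f(z)\gtrsim\mu_k^{-\delta}|a_k(f)\varphi_k(z)|\gtrsim|\ell_k(f)|,\qquad z\in E_k(1).
\]
Hence $S_*^\delta f=\infty$ on $\limsup_jE_{k_j}(1)$. The sets $E_k(1)$ lie in $\mathbb B(2)$ and have measure at least $c$ for large $k$, so this set has measure at least $c$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Choose $\eta\in C_c^\infty((-1,1))$ with $\eta(0)=1$ and an integer $n>\delta+1$. Set
\[
\psi(y)=\int_y^\infty(u-y)^{n-\delta-2}\eta^{(n)}(u)\,du .
\]
This function is bounded and vanishes for $y\ge1$. Integrating by parts $n$ times shows that it is $O(|y|^{-\delta-2})$ for $y\le-2$. So $\psi\in L^1(\R)$. By Fubini's theorem and the beta integral,
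\[
\int_x^\infty(y-x)^\delta\psi(y)\,dy=C_1\int_x^\infty(u-x)^{n-1}\eta^{(n)}(u)\,du=C_2\,\eta(x)
\]
with $C_2\ne0$. Take $x=\mu_j-\mu_k$, multiply by $\CP_jf(z)$, and sum over $j\le k$. We obtain
\[
C_2\,\CP_kf(z)=\int_0^{\mu_k+1}\lambda^\delta S^\delta_{\sqrt\lambda}f(z)\,\psi(\lambda-\mu_k)\,d\lambda,
\]
which implies the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lag}]
Write $\mu=\mu_k$ and regard $\varphi_k$ as a function of $r=|z|$. On radial functions $\CL=-\Delta+r^2/4$. So $v(r)=r^{d-1/2}\varphi_k(r)$ solves
\[
v''+\big(\kappa^2-\sigma r^{-2}\big)v=0,\qquad\kappa=(\mu-r^2/4)^{1/2},\quad\sigma=(d-\tfrac12)(d-\tfrac32).
\]
We work on $I=[\mu^{-1/2},\mu^{1/2}]$, where $\kappa\sim\mu^{1/2}$ and $|\kappa'|\lesssim1$. Since $v$ and $v'$ have no common zero, we can introduce Pr\"ufer variables by
\[
Z=v-iv'/\kappa=Ae^{i\vartheta},\qquad A>0 .
\]
The equation gives $Z'-i\kappa Z=-i\sigma v/(r^2\kappa)+iv'\kappa'/\kappa^2$. Dividing by $Z$, we get
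\begin{equation}\label{prufer}
|A'/A|+|\vartheta'-\kappa|\lesssim\mu^{-1/2}(1+r^{-2}).
\end{equation}
The right side has integral at most $2$ over $I$. Hence $A(r)\gtrsim A(\mu^{-1/2})\ge|v(\mu^{-1/2})|$ on $I$.

The explicit sum for $L_k^{d-1}$ shows that $|L_k^{d-1}(x)/L_k^{d-1}(0)-1|\le e^{kx}-1$ for $x\ge0$. At $x=1/(2\mu)$ this is at most $e^{1/4}-1<1/2$. By \eqref{norm}, therefore, $|v(\mu^{-1/2})|\gtrsim\mu^{(2d-3)/4}$. As $v=A\cos\vartheta$, we conclude that
\[
|\varphi_k(r)|\gtrsim\mu^{(2d-3)/4}r^{\frac12-d}|\cos\vartheta(r)|,\qquad r\in I .
\]
For large $k$, \eqref{prufer} also gives $\vartheta'\sim\mu^{1/2}$ on $[1,\mu^{1/2}]$. So $|\cos\vartheta|\ge1/2$ on a subset of $[\rho,2\rho]$ of length $\gtrsim\rho$, and the lemma follows.
\end{proof}

\begin{rem}
Taking $p=2$ and $\beta=\alpha/2$ in Proposition \ref{prop:div} shows that the estimate of Theorem \ref{thm:max} fails for $0\le\delta<(\alpha-1)/4$.
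\end{rem}

\begin{rem}
Proposition \ref{prop:off} has no loss in the exponent, so it also gives an endpoint result (compare \cite{LS15} for the Euclidean case). Let $4d/(2d-1)<p<\infty$ and $\delta=\delta(p,2d)/2$, so that $\frac12+2\delta=2d(\frac12-\frac1p)$. For any measurable set $E$,
\[
\sum_{j\ge0}2^{-j(\frac12+2\delta)}\|\chi_E\|_{L^2(\mathbb A_j)}\lesssim\sum_{j\ge0}2^{-2dj(\frac12-\frac1p)}\min\{2^{2dj},|E|\}^{1/2}\lesssim|E|^{1/p}.
\]
By \eqref{annuli} and the layer cake formula, $S_*^\delta$ is bounded from the Lorentz space $L^{p,1}(\C^d)$ to each $L^2(\mathbb A_l)$. Since $C_c^\infty$ is dense in $L^{p,1}$, we get $S_t^\delta f\to f$ a.e.\ at the critical index for every $f\in L^{p,1}(\C^d)$.
\end{rem}

\end{document}
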